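\documentclass[12pt]{amsart}
\usepackage[a4paper,textwidth=450pt,textheight=675pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathbb C}
\newcommand\HH{\mathbb H}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\SU{\mathrm{SU}}
\newcommand\UU{\mathrm{U}}
\newcommand\su{\mathfrak{su}}
\newcommand\fa{\mathfrak a}
\newcommand\fd{\mathfrak d}
\newcommand\ff{\mathfrak f}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fk{\mathfrak k}
\newcommand\fl{\mathfrak l}
\newcommand\fm{\mathfrak m}
\newcommand\fn{\mathfrak n}
\newcommand\fs{\mathfrak s}
\newcommand\Ad{\operatorname{Ad}}
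\newcommand\ad{\operatorname{ad}}
\newcommand\tr{\operatorname{tr}}
\newcommand\pr{\operatorname{pr}}
\newcommand\diag{\operatorname{diag}}
\newcommand\bq{/\!\!/}

\begin{document}
\title{Biquotients and compact generalized hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generalized hyperk\"ahler manifolds are the targets of sigma models with $N=(4,4)$ supersymmetry. The known compact examples are locally products of hyperk\"ahler manifolds and Lie groups. We show that a biquotient of a Lie group is generalized hyperk\"ahler under a simple condition on Lie algebras, and use this to construct compact examples which are not of this form.

In dimension 8, the lowest possible, we obtain a family of inhomogeneous structures on $\SU(3)$. In each dimension $4n \geq 16$, we obtain infinitely many examples whose universal covers are not even homotopy equivalent to the product of a hyperk\"ahler manifold and a homogeneous space. We also give 2-connected examples and a non-formal example.
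\end{abstract}

\maketitle

\section{Introduction}

Supersymmetry of a two-dimensional sigma model is reflected in complex structures on its target. In 1984, S.J.~Gates, C.M.~Hull, and M.~Ro\v{c}ek \cite{GHR} determined which geometry is needed for $N=(4,4)$ supersymmetry in the presence of a $B$-field. Let $(M,g)$ be a Riemannian manifold with Levi-Civita connection $\nabla$. A 3-form $H$ determines two metric connections by
\begin{equation} \label{bismut}
g(\nabla^{\pm}_X Y, Z) = g(\nabla_X Y,Z) \pm \tfrac{1}{2} H(X,Y,Z).
\end{equation}
A hypercomplex structure is a triple of integrable complex structures $I$, $J$, $K=IJ$. One calls $M$ \emph{generalized hyperk\"ahler} when $dH=0$ and $M$ is equipped with two $g$-orthogonal hypercomplex structures $(I_\pm,J_\pm,K_\pm)$ such that
$$
\nabla^{\pm} I_\pm = \nabla^{\pm} J_\pm = \nabla^{\pm} K_\pm = 0.
$$
The names $(4,4)$-manifold and strong bi-HKT manifold are also in use. Asking for only one of the two hypercomplex structures gives the weaker notion of a strong HKT manifold.

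\subsection*{Standard examples} Hyperk\"ahler manifolds are examples with $H=0$. Examples with $H \neq 0$ come from Lie groups with a bi-invariant metric and their Cartan 3-form. Here $\nabla^\pm$ are flat, and the hypercomplex structures are the left and right invariant ones found by Spindel-Sevrin-Troost-Van Proeyen \cite{SSTV} and D.~Joyce \cite{Joy}. We say that $M$ is \emph{standard} when the universal cover of $(M,g,H)$ is a product of examples of these two kinds. In dimension 4, all compact examples are standard \cite{Boy,GI}.

R.~Moraru and M.~Verbitsky \cite{MV} proved that instanton moduli spaces on a generalized hyperk\"ahler 4-manifold inherit such a structure. For $S^3 \times S^1$ this gives examples with $H \neq 0$, but bubbling makes them non-compact. They pointed out that every other known example is homogeneous, or a product of a homogeneous example and a hyperk\"ahler manifold. Brienza-Fino-Grantcharov \cite{BFG} later found compact inhomogeneous examples by taking mapping tori; these are standard. This leaves the following problem.

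\begin{question} \label{question}
Is every compact generalized hyperk\"ahler manifold standard? If not, is it at least locally the product of a hyperk\"ahler manifold and a locally homogeneous one?\footnote{Products and homogeneity always refer to the pair $(g,H)$.}
\end{question}

The strong HKT version of this problem has recently received much attention \cite{Wit,BFGV,BS}. Brienza-Fino-Grantcharov-Verbitsky \cite{BFGV} showed that a compact strong HKT manifold with $\nabla^+ H=0$ splits in the standard way. E.~Witten \cite{Wit} proposed certain compact moduli spaces of instantons on $S^3/\Z_n \times S^1$ as candidates for non-standard strong HKT manifolds. For $n>2$, the quotient by $\Z_n$ preserves only one of the two hypercomplex structures of $S^3 \times S^1$, so this construction does not address Question \ref{question}.

We show that both parts of Question \ref{question} have a negative answer.

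\subsection*{Biquotients} Let $G$ be a connected Lie group with a bi-invariant Riemannian metric $b$.

\begin{definition} \label{defJoyce}
A subalgebra $\fh \subset \fg$ is \emph{of Joyce type} when $\fh^\perp$ has orthogonal complex structures $I$, $J$, $K=IJ$, which commute with $\ad \fh$ and whose $\sqrt{-1}$-eigenspaces are subalgebras of $\fg_\C$.
\end{definition}

Let $S$ be a connected Lie group and let $\phi_\pm : S \rightarrow G$ be two homomorphisms. Then $S$ acts on $G$ by
$$
s \cdot \gamma := \phi_+(s) \, \gamma \, \phi_-(s)^{-1}.
$$
For $\sigma \in \fs$ we write $\sigma_\pm := d\phi_\pm(\sigma)$, and we put $\fs_\pm := d\phi_\pm(\fs)$.

\begin{theorem} \label{mainthm}
Suppose that
\begin{enumerate}
\item[(a)] the action of $S$ on $G$ is free and proper,
\item[(b)] $|\sigma_+| = |\sigma_-|$ for all $\sigma \in \fs$,
\item[(c)] $\fs_+$ and $\fs_-$ are both of Joyce type.
\end{enumerate}
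Then the orbit space $M := G \bq S$ is generalized hyperk\"ahler. If $\fs_\mp$ contains no non-zero ideal of $\fg$, then the holonomy group of $\nabla^\pm$ is the image of $S$ in $\mathrm{SO}(\fs_\pm^\perp)$.
\end{theorem}

\begin{remark} \label{credit}
The ingredients of Theorem \ref{mainthm} have a long history. Condition (b) is anomaly cancellation for an asymmetrically gauged WZW model, and $(g,H)$ is the background of that model \cite{GMM,QS}. It can also be obtained by reduction of Courant algebroids \cite{BCG}, and homogeneous cases appear as Bismut Ricci flat metrics in \cite{PR,LW}. Subalgebras of Joyce type underlie Joyce's homogeneous hypercomplex manifolds \cite{Joy} and the $N=4$ coset algebras of \cite{VP,ST}. The family in Theorem \ref{SU3thm} below is a current-current deformation, whose description by gauging goes back to \cite{GK}. The effect of such deformations, and of $T$-duality, on complex structures is studied in \cite{Has,Cus}. What we add is that (a)--(c) can be met simultaneously with $M$ compact, together with the geometric and topological consequences. Our proof of Theorem \ref{mainthm} is direct and does not rely on these works.
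\end{remark}

\subsection*{Dimension 8} Our first application takes place in the lowest dimension where Question \ref{question} was open.

\begin{theorem} \label{SU3thm}
The manifold $\SU(3)$ has generalized hyperk\"ahler structures $(g_t,H_t)$, $t \geq 0$, where $t=0$ gives the standard one. For $t>0$, both connections $\nabla^\pm$ have holonomy $\UU(1)$, and $(g_t,H_t)$ is not locally the product of a hyperk\"ahler manifold and a locally homogeneous one. No two of the pairs $(g_t,H_t)$ are isomorphic, even after rescaling.
\end{theorem}

Products with flat tori give a negative answer to Question \ref{question} in every dimension $4n \geq 8$.

\subsection*{New topological types} One may still hope that Question \ref{question} predicts the right manifolds, if not the right metrics. A standard metric has non-negative Ricci curvature. By the splitting theorem \cite{CG}, the universal cover of a compact standard manifold is therefore homotopy equivalent to the product of a compact hyperk\"ahler manifold and a compact Lie group. The manifolds in the next theorem carry no standard structure at all.

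\begin{theorem} \label{topthm}
\hfill
\begin{enumerate}
\item For each $n \geq 4$, there are infinitely many compact generalized hyperk\"ahler manifolds of dimension $4n$ with pairwise homotopy inequivalent universal covers. None of these covers is homotopy equivalent to the product of a compact hyperk\"ahler manifold and a homogeneous space of a compact Lie group.
\item There is a compact generalized hyperk\"ahler manifold of dimension $32$ such that both it and its universal cover have a non-trivial rational Massey product. In particular, it is not formal.
\item For all odd integers $n_1,n_2 > m \geq 3$, the compact $2$-connected manifold
$$
\big(\SU(n_1) \times \SU(n_2)\big) / \SU(m),
$$
where $\SU(m)$ is embedded diagonally, is generalized hyperk\"ahler. It is not homotopy equivalent to the product of a compact hyperk\"ahler manifold and a compact Lie group.
\end{enumerate}
\end{theorem}

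We do not obtain a classification. In particular, we do not know whether all compact examples are locally products of hyperk\"ahler manifolds and biquotients.

\section{Biquotients}

\subsection{Metric and connections} \label{sec:metric}

In this section and the next, we only assume conditions (a) and (b) of Theorem \ref{mainthm}. They imply that $d\phi_+$ and $d\phi_-$ are injective. We denote by $\pi : G \rightarrow M$ the quotient map, which is a principal $S$-bundle.

\subsection*{The double} Consider the Lie algebra $\fd := \fg \oplus \fg$ with the invariant form
$$
\langle (x,y),(x',y') \rangle := b(x,x') - b(y,y').
$$
We regard $\fs$ as a subalgebra of $\fd$ via $\sigma \mapsto (\sigma_+,\sigma_-)$. By (b), it is isotropic. Define
$$
\fm_+ := \fs_+^\perp \oplus 0, \quad \fm_- := 0 \oplus \fs_-^\perp.
$$
The form $\langle \cdot,\cdot \rangle$ is positive definite on $\fm_+$ and negative definite on $\fm_-$. Both spaces are $S$-invariant, orthogonal to $\fs$, and of dimension $\dim M$.

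An element $u=(x,y) \in \fd$ defines a vector field $\xi(u)_\gamma := x\gamma - \gamma y$ on $G$. It vanishes at $\gamma$ if and only if $u$ lies in the isotropic subspace
$$
\fl_\gamma := \{ (\Ad_\gamma y, y) \, : \, y \in \fg \}.
$$
We use the same notation for functions $u : G \rightarrow \fd$. Since $\xi$ comes from a left action of $G \times G$, any two such functions satisfy
\begin{equation} \label{bracket}
[\xi(u),\xi(v)] = \xi\big( \xi(u) v - \xi(v) u - [u,v] \big),
\end{equation}
where $[u,v]$ is the pointwise bracket. Let $\rho_\gamma : \fd \rightarrow T_{\pi(\gamma)}M$ be the map $u \mapsto d\pi(\xi(u)_\gamma)$. Its kernel is $\fl_\gamma + \fs$, and $\rho_{s \cdot \gamma} \circ \Ad_s = \rho_\gamma$ for all $s \in S$.

\begin{lemma} \label{metriclem}
The map $\rho$ induces isomorphisms $G \times_S \fm_+ \cong TM \cong G \times_S \fm_-$. The forms $\langle \cdot,\cdot \rangle$ on $\fm_+$ and $-\langle \cdot,\cdot \rangle$ on $\fm_-$ induce the same Riemannian metric $g$ on $M$.
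\end{lemma}
\begin{proof}
Suppose $u \in \fm_+ \oplus \fm_-$ satisfies $\rho_\gamma(u)=0$. Then $u = l + \sigma$ with $l \in \fl_\gamma$ and $\sigma \in \fs$. Since $\langle u,\sigma \rangle = \langle \sigma,\sigma \rangle = 0$, we obtain
$$
\langle u,u \rangle = \langle u-\sigma,u-\sigma \rangle = \langle l,l \rangle = 0.
$$
Hence $\rho_\gamma$ is injective on each of the definite spaces $\fm_\pm$, and thus bijective by dimension. If $u_\pm \in \fm_\pm$ have the same image, we take $u = u_+ - u_-$ and find $\langle u_+,u_+ \rangle = -\langle u_-,u_- \rangle$.
\end{proof}

\subsection*{Connections} By Lemma \ref{metriclem}, a vector field $X$ on $M$ corresponds to two $S$-equivariant functions $X_\pm : G \rightarrow \fm_\pm$. Both $\xi(X_+)$ and $\xi(X_-)$ are $S$-invariant lifts of $X$. Moreover, each of the distributions $\xi(\fm_\pm)$ is a principal connection on $\pi$. We define $\nabla^\pm$ as the connection on $TM \cong G \times_S \fm_\pm$ induced by the principal connection $\xi(\fm_\mp)$ of the \emph{opposite} sign. Explicitly,
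$$
(\nabla^+_X Y)_+ = \xi(X_-) Y_+, \quad (\nabla^-_X Y)_- = \xi(X_+) Y_-.
$$
Any $S$-invariant tensor on $\fm_\pm$ gives a $\nabla^\pm$-parallel tensor on $M$. In particular, $\nabla^\pm g = 0$.

\begin{lemma} \label{torsionlem}
There is a $3$-form $H$ on $M$ such that $\nabla^+$ and $\nabla^-$ satisfy \eqref{bismut}.
\end{lemma}
\begin{proof}
We have $[\fm_-,\fm_+]=0$. Applying \eqref{bracket} to $X_-$, $Y_+$ and projecting to $M$ gives
$$
[X,Y] = \nabla^+_X Y - \nabla^-_Y X.
$$
Put $A^\pm(X,Y,Z) := g(\nabla^\pm_X Y - \nabla_X Y,Z)$. As $\nabla$ is torsion free, the previous equation says $A^+(X,Y,Z) = A^-(Y,X,Z)$. Both tensors are skew in their last two arguments, because the connections are metric. So $A^+$ is skew in $(Y,Z)$ and in $(X,Z)$. Hence it is a 3-form and $A^- = -A^+$. We take $H := 2A^+$.
\end{proof}

\subsection{Curvature} \label{sec:curv}

Let $R^\pm$ be the curvature of $\nabla^\pm$. For vector fields $X,Y$ on $M$, the vector field $[\xi(X_-),\xi(Y_-)] - \xi([X,Y]_-)$ is vertical. So it equals $\xi(\sigma)$ for a function $\sigma : G \rightarrow \fs$. Equivariance of $Z_+$ and \eqref{bracket} give
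\begin{equation} \label{Rplus}
(R^+(X,Y)Z)_+ = [\sigma,Z_+], \quad \sigma + [X_-,Y_-] \in \fl_\gamma + \fm_-
\end{equation}
at every $\gamma \in G$. In the same way, vector fields $Z,W$ determine a function $\tau : G \rightarrow \fs$ with
\begin{equation} \label{Rminus}
(R^-(Z,W)X)_- = [\tau,X_-], \quad \tau + [Z_+,W_+] \in \fl_\gamma + \fm_+.
\end{equation}

\begin{proposition} \label{closed}
The $3$-form $H$ is closed.
\end{proposition}
\begin{proof}
At a point $\gamma$, choose $u_\pm \in \fm_\pm$ such that $\sigma + [X_-,Y_-] + u_-$ and $\tau + [Z_+,W_+] + u_+$ lie in $\fl_\gamma$. These two elements pair to zero. Now $\fs$ is orthogonal to $\fs + \fm_+ + \fm_-$, and the two summands of $\fd$ are orthogonal to each other. What remains of the pairing is
$$
\langle \sigma,[Z_+,W_+] \rangle + \langle \tau,[X_-,Y_-] \rangle = 0.
$$
By invariance of the form and Lemma \ref{metriclem}, this means
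$$
g(R^+(X,Y)Z,W) = \langle [\sigma,Z_+],W_+ \rangle = -\langle [\tau,X_-],Y_- \rangle = g(R^-(Z,W)X,Y).
$$

On the other hand, for any connections of the form \eqref{bismut}, the tensor $g(R^\pm(X,Y)Z,W)$ is the sum of
$$
\pm \tfrac{1}{2} \big( (\nabla_X H)(Y,Z,W) - (\nabla_Y H)(X,Z,W) \big),
$$
the Riemann tensor, and a term quadratic in $H$. The last two do not depend on the sign and are symmetric under $(X,Y) \leftrightarrow (Z,W)$. This yields the well-known identity (cf.~\cite{Bis})
$$
g(R^+(X,Y)Z,W) - g(R^-(Z,W)X,Y) = \tfrac{1}{2} dH(X,Y,Z,W).
$$
Therefore $dH=0$.
\end{proof}

Next, we solve \eqref{Rplus} for $\sigma$. From now on we identify $\fm_\pm$ with $\fs_\pm^\perp \subset \fg$. Let $\pr : \fg \rightarrow \fs_-$ be the orthogonal projection and define
$$
D_\gamma : \fs \rightarrow \fs_-, \quad \sigma \mapsto \pr(\sigma_- - \Ad_\gamma^{-1} \sigma_+).
$$
By (a) and (b), any $\sigma \neq 0$ satisfies
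\begin{equation} \label{positive}
b(D_\gamma \sigma,\sigma_-) = |\sigma_-|^2 - b(\sigma_+,\Ad_\gamma \sigma_-) = \tfrac{1}{2} |\sigma_+ - \Ad_\gamma \sigma_-|^2 > 0.
\end{equation}
So $D_\gamma$ is an isomorphism. The second condition in \eqref{Rplus} states that $\sigma_- + [X_-,Y_-] - \Ad_\gamma^{-1} \sigma_+$ lies in $\fm_-$. In other words,
\begin{equation} \label{solve}
\sigma = - D_\gamma^{-1} \pr [X_-,Y_-].
\end{equation}

\begin{lemma} \label{hollem}
If $\fs_-$ contains no non-zero ideal of $\fg$, then the holonomy group of $\nabla^+$ is the image of $S$ in $\mathrm{SO}(\fm_+)$. The same holds with the signs reversed.
\end{lemma}
\begin{proof}
By construction, the holonomy group is contained in the image of $S$. Since $[\fs_-,\fm_-] \subset \fm_-$, an element $z \in \fs_-$ is orthogonal to $[\fm_-,\fm_-]$ if and only if $[z,\fm_-]=0$. These elements form an ideal of $\fg$, so they vanish. Hence $\pr[\fm_-,\fm_-]$ spans $\fs_-$. By \eqref{Rplus} and \eqref{solve}, the curvature operators at any point span $\ad \fs|_{\fm_+}$. The claim follows because $S$ is connected. The argument is symmetric in the two signs.
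\end{proof}

\subsection{Hypercomplex structures} \label{sec:hyper}

We now bring in condition (c).

\begin{proof}[Proof of Theorem \ref{mainthm}]
The complex structures on $\fm_\pm$ provided by Definition \ref{defJoyce} are orthogonal and $S$-invariant. They define orthogonal almost complex structures $I_\pm$, $J_\pm$, $K_\pm = I_\pm J_\pm$ on $M$, which are $\nabla^\pm$-parallel.

Let $X,Y$ be complex vector fields of type $(1,0)$ for $I_+$. Then $X_+,Y_+$ take values in the $\sqrt{-1}$-eigenspace $\fm_+^{1,0}$. By \eqref{bracket},
$$
[X,Y] = \rho\big( \xi(X_+)Y_+ - \xi(Y_+)X_+ - [X_+,Y_+] \big).
$$
All three terms take values in $\fm_+^{1,0}$, because this is a fixed subalgebra of $\fg_\C$. Hence $I_+$ is integrable. The same argument applies to the other five structures. The remaining statements are Lemma \ref{torsionlem}, Proposition \ref{closed}, and Lemma \ref{hollem}.
\end{proof}

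The following lemma supplies subalgebras of Joyce type. It is the construction of \cite{SSTV,Joy}, with attention paid to the metric.

\begin{lemma} \label{Joycelem}
Let $\fg = \fg_0 \supset \fg_1 \supset \cdots \supset \fg_r$ be subalgebras with orthogonal decompositions
$$
\fg_{\alpha-1} = \fk_\alpha \oplus \ff_\alpha \oplus \fg_\alpha, \quad \alpha = 1,\ldots,r.
$$
Assume that $\fk_\alpha$ is a subalgebra isomorphic to $\operatorname{Im} \HH \cong \su(2)$, that $\fg_\alpha$ is its centralizer in $\fg_{\alpha-1}$, and that the $\fk_\alpha$-module $\ff_\alpha$ is a sum of copies of $\HH$. Let $\fa$ be an $r$-dimensional subspace of the centre of $\fg_r$. Then the orthogonal complement $\fh$ of $\fa$ in $\fg_r$ is of Joyce type.
\end{lemma}
\begin{proof}
Let $i_\alpha,j_\alpha,k_\alpha$ be the standard basis of $\fk_\alpha$. Choose an orthogonal basis $e_1,\ldots,e_r$ of $\fa$ with $|e_\alpha| = |i_\alpha|$, and identify $\R e_\alpha \oplus \fk_\alpha$ with $\HH$ by $e_\alpha \mapsto 1$. Then
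$$
\fh^\perp = \bigoplus_\alpha (\R e_\alpha \oplus \fk_\alpha \oplus \ff_\alpha).
$$
Let $I$ act by left multiplication by $i$ on $\R e_\alpha \oplus \fk_\alpha$ and by $\ad i_\alpha$ on $\ff_\alpha$. Define $J$ and $K$ in the same way. These are orthogonal complex structures with $IJ=K$. They commute with $\ad \fh$, because $\fh$ centralizes $\fa$ and all $\fk_\alpha$, and preserves all $\ff_\alpha$.

Let $\fn_\alpha \subset (\fg_{\alpha-1})_\C$ be the sum of the eigenspaces of $\ad i_\alpha$ with eigenvalues $\sqrt{-1}$ and $2\sqrt{-1}$. The first lies in $(\ff_\alpha)_\C$ and the second is spanned by $j_\alpha - \sqrt{-1} \, k_\alpha$. So the $\sqrt{-1}$-eigenspace of $I$ is
\begin{equation} \label{eigenspace}
\bigoplus_\alpha \big( \C (e_\alpha - \sqrt{-1} \, i_\alpha) \oplus \fn_\alpha \big).
\end{equation}
Each $\fn_\alpha$ is a subalgebra normalized by $i_\alpha$ and $\fg_\alpha$. Hence it is normalized by all $e_\beta$, and by $i_\beta$ and $\fn_\beta$ for $\beta > \alpha$. For $\beta<\alpha$ it commutes with $i_\beta$. Finally, the elements $e_\beta, i_\beta$ all commute with each other. Thus \eqref{eigenspace} is a subalgebra. The same holds for $J$ and $K$ by cyclic symmetry.
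\end{proof}

For $n \geq 3$, the subalgebra $\su(2) \subset \su(n)$ in the upper left corner has centralizer $\R \oplus \su(n-2)$, and the off-diagonal block is a sum of $n-2$ copies of $\C^2 = \HH$. For $n=3$, the centralizer is spanned by
$$
\eta := \tfrac{\sqrt{-1}}{\sqrt{6}} \diag(1,1,-2),
$$
which is a unit vector for the form $-\tr(xy)$. Iterating this step, we obtain two cases of Lemma \ref{Joycelem}.
\begin{enumerate}
\item[(J1)] Let $\fg = \su(3)^{\oplus r} \oplus \R^k$. Any $k$-dimensional subspace of $(\R\eta)^{\oplus r} \oplus \R^k$ is of Joyce type.
\item[(J2)] If $n \geq m \geq 1$ and $n-m$ is even, then $\su(m) \subset \su(n)$ is of Joyce type. In particular, $0 \subset \su(n)$ is of Joyce type for $n$ odd.
\end{enumerate}
Being of Joyce type is clearly preserved by orthogonal direct sums.

\section{Compact examples}

\subsection{Structures on $\SU(3)$} \label{sec:SU3}

Suppose we are in the setting of Theorem \ref{mainthm} with $\fs = \R\sigma$ one-dimensional. The $S$-invariant 2-forms $b(\sigma_\pm,[\cdot,\cdot])$ on $\fm_\pm$ define 2-forms $F_\pm$ of constant length on $M$. The form $F_\pm$ is zero if and only if $\sigma_\pm$ is central in $\fg$. By \eqref{Rplus}, \eqref{positive}, and \eqref{solve},
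\begin{equation} \label{rankone}
g(R^+(X,Y)Z,W) = -\frac{F_-(X,Y) \, F_+(Z,W)}{\Delta}, \quad \Delta(\gamma) := |\sigma_-|^2 - b(\sigma_+,\Ad_\gamma \sigma_-).
\end{equation}

\begin{proof}[Proof of Theorem \ref{SU3thm}]
Let $G := \SU(3) \times \R$, with the metric $-\tr(xy)$ on the first factor and the Euclidean metric on the second. Let $S := \R$, and define $\phi_\pm$ by
$$
\sigma_+ := (t\eta,1), \quad \sigma_- := (t\eta,-1).
$$
Then $s \in S$ translates the second factor by $2s$. So the action is free and proper, and $\SU(3) \times \{0\}$ maps diffeomorphically onto $M$. Condition (b) is clear and (c) is (J1) with $r=k=1$. For $t=0$ we have $\fm_\pm = \su(3)$, and we recover the bi-invariant metric with its two flat connections.

Let $t>0$. Then $\sigma_\pm$ are not central, so both holonomy groups are $\UU(1)$ by Theorem \ref{mainthm}. For $\gamma \in \SU(3)$ we have $b(\eta,\Ad_\gamma \eta) = \tfrac{1}{2}(3|\gamma_{33}|^2-1)$, and therefore
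$$
\Delta(\gamma) = 2 + \tfrac{3}{2} t^2 \big(1 - |\gamma_{33}|^2\big).
$$
By \eqref{rankone}, $|R^+|$ is a non-zero constant multiple of $\Delta^{-1}$. Hence
$$
\frac{\max |R^+|}{\min |R^+|} = 1 + \tfrac{3}{4} t^2.
$$
This number depends only on the pair $(g_t,H_t)$ up to scale, so it distinguishes the structures with $t>0$ from each other. They differ from the structure with $t=0$, which has $R^+=0$.

Suppose $(g_t,H_t)$ is locally the product of a hyperk\"ahler manifold and a locally homogeneous one. On the first factor $\nabla^+$ is the Levi-Civita connection, so this factor has abelian restricted holonomy. By the de Rham decomposition, it is locally a product of Ricci flat manifolds of dimension at most two, so it is flat. Then $|R^+|$ is constant, which is a contradiction.
\end{proof}

\begin{remark}
For $t>0$, the Ricci tensor of $\nabla^+$ is non-zero. Indeed, at $\gamma=1$ the elements $(x,0)$ and $(0,-x)$ of $\fd$ give the same tangent vector for all $x \in \su(3)$ orthogonal to $\eta$. So $F_+=F_- \neq 0$ at this point, and the full trace of \eqref{rankone} does not vanish. On a compact strong HKT manifold, this Ricci tensor vanishes when the soliton potential is constant \cite[Sect.~2]{BFGV}. Our examples therefore have non-constant potential. This disagrees with a statement on simply connected 8-manifolds in the introduction of \cite{BFGV}, which we do not use.
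\end{remark}

\subsection{Torus quotients} \label{sec:torus}

Define $\chi : \UU(1) \rightarrow \SU(3)$ by $\chi(z) := \diag(z,z,z^{-2})$. Let $T$ be a torus of dimension $k$. We identify its character lattice with $H^2(BT,\Z)$ and write it additively. Given characters $\lambda_j,\mu_j$ for $j=1,\ldots,r$, we let $s \in T$ act on $\SU(3)^r$ by
$$
\gamma_j \mapsto \chi(\lambda_j(s)) \, \gamma_j \, \chi(\mu_j(s))^{-1}.
$$

\begin{proposition} \label{torusprop}
Suppose the differences $\lambda_j - \mu_j$ generate the character lattice, and
$$
\sum_{j=1}^r \kappa_j (\lambda_j^2 - \mu_j^2) = 0 \in H^4(BT,\R)
$$
for some $\kappa_1,\ldots,\kappa_r > 0$. Then $N := \SU(3)^r \bq T$ is a simply connected compact manifold and $N \times \UU(1)^k$ is generalized hyperk\"ahler.
\end{proposition}
\begin{proof}
The only repeated eigenvalue of $\chi(z)$ is $z$. If $s$ has a fixed point, then $\chi(\lambda_j(s))$ is conjugate to $\chi(\mu_j(s))$, so $\lambda_j(s) = \mu_j(s)$ for all $j$. Hence $s=1$ and the action is free. The quotient is simply connected because $T$ is connected.

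Now take $G := \SU(3)^r \times \UU(1)^k$ and $S := T$, where $\phi_\pm$ have trivial components in $\UU(1)^k$. We use the metric $-\kappa_j \tr(xy)$ on the $j$th factor and any invariant metric on $\UU(1)^k$. Then (b) is the quadratic relation, and (c) holds by (J1).
\end{proof}

The cohomology of $N$ is computed as in \cite{Esc2}. Up to homotopy, there is a fibration $\SU(3)^r \rightarrow N \rightarrow BT$, pulled back from the diagonal of $B\SU(3)^r$. The generators of degree 3 and 5 of each factor transgress to the difference of the Chern classes $c_2$, respectively $c_3$, of the left and right representations. In our case they transgress, up to sign, to
\begin{equation} \label{transgress}
3(\lambda_j^2 - \mu_j^2), \quad 2(\lambda_j^3 - \mu_j^3).
\end{equation}
In particular, $H^2(N,\Z) = H^2(BT,\Z)$, and $H^4(N,\Z)$ is the quotient of $H^4(BT,\Z)$ by the classes $3(\lambda_j^2-\mu_j^2)$.

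\subsection*{Inhomogeneous examples} Let $T = \UU(1)$ with generating character $u$. For $p \geq 1$, we denote by $N_p$ the 15-dimensional manifold given by
$$
(\lambda_1,\mu_1) = ((p+1)u,pu), \quad (\lambda_2,\mu_2) = (pu,(p+1)u).
$$
Proposition \ref{torusprop} applies with $\kappa_1=\kappa_2=1$, and
\begin{equation} \label{cohNp}
H^2(N_p,\Z) \cong \Z, \quad H^4(N_p,\Z) \cong \Z / 3(2p+1)\Z.
\end{equation}
The next proof follows the strategy which J.-H.~Eschenburg \cite{Esc1} used for circle quotients of $\SU(3)$.

\begin{proposition} \label{inhom}
If $2p+1$ is a prime congruent to $2$ modulo $3$, then $N_p$ is not homotopy equivalent to a homogeneous space of a compact Lie group.
\end{proposition}
\begin{proof}
Suppose $N_p \simeq \Gamma/\Lambda$. As $N_p$ is simply connected, we may assume that $\Gamma$ is compact and simply connected, that $\Lambda$ is connected, and that no proper connected normal subgroup of $\Gamma$ acts transitively. We first show that $\Gamma = \SU(3)^2$ and $\Lambda$ is a circle.

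We have $\pi_1(\Lambda) \cong \pi_2(N_p) \cong \Z$. So the commutator subgroup $\Lambda'$ is semisimple or trivial, and $\Lambda/\Lambda'$ is a circle. Then $P := \Gamma/\Lambda'$ is a circle bundle over $\Gamma/\Lambda$, and
$$
\pi_d(P) \cong \pi_d(N_p) \cong \pi_d(\SU(3)^2), \quad \forall d \geq 3.
$$
Thus $\pi_3(P)$ and $\pi_5(P)$ have rank two, $\pi_4(P)=0$, and $\pi_d(P)$ is finite for $d>5$.

Let $\Gamma_i$ be the simple factors of $\Gamma$ and let $\Lambda_i$ be the image of $\Lambda'$ in $\Gamma_i$. Then $\Lambda_i \neq \Gamma_i$, since otherwise the product of the remaining factors would act transitively. Denote by $C_{i,d}$ the cokernel of $\pi_d(\Lambda_i) \otimes \Q \rightarrow \pi_d(\Gamma_i) \otimes \Q$. The cokernel of $\pi_d(\Lambda') \otimes \Q \rightarrow \pi_d(\Gamma) \otimes \Q$ injects into $\pi_d(P) \otimes \Q$ and surjects onto $\bigoplus_i C_{i,d}$. Hence
$$
C_{i,d}=0 \quad \forall d>5, \qquad \sum_i \dim C_{i,5} \leq 2.
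$$

We claim $C_{i,5} \neq 0$ for each $i$. Recall that the rational homotopy groups of a compact connected Lie group lie in odd degrees, and that its dimension is $\sum_d d \cdot \dim (\pi_d \otimes \Q)$. If $\Lambda_i$ is non-trivial, then it is semisimple, so $C_{i,3}=0$. In this case $C_{i,5}=0$ would imply $\dim \Lambda_i \geq \dim \Gamma_i$, which is false. If $\Lambda_i$ is trivial, then $\Gamma_i$ has no rational homotopy above degree 5, so it is $\SU(2)$ or $\SU(3)$. It is also a direct factor of the manifold $P$, so $\pi_4(\Gamma_i)=0$. Hence $\Gamma_i = \SU(3)$ and again $C_{i,5} \neq 0$.

Therefore $\Gamma$ has at most two simple factors. The cokernel $\pi_3(P)$ of $\pi_3(\Lambda') \rightarrow \pi_3(\Gamma)$ has rank two. So there are exactly two factors and this map is zero, which forces $\Lambda'$ to be trivial. By the previous paragraph, $\Gamma = \SU(3)^2$.

Let $(a_j,b_j,-a_j-b_j)$ be the weights of the circle $\Lambda$ in the $j$th factor. The transgression argument above shows that $H^4(\Gamma/\Lambda,\Z)$ is cyclic of order
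$$
\gcd(a_1^2+a_1b_1+b_1^2, \ a_2^2+a_2b_2+b_2^2).
$$
Both entries are norms of Eisenstein integers. The prime $2p+1$ is inert in this ring, so it divides the greatest common divisor to an even power. This contradicts \eqref{cohNp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{topthm}(1)]
There are infinitely many $p$ as in Proposition \ref{inhom}. The manifold $N_p \times \UU(1)$ is generalized hyperk\"ahler of dimension 16, and we multiply it by a flat torus of dimension $4n-16$. The universal cover is homotopy equivalent to $N_p$, and these spaces are distinguished by \eqref{cohNp}. A compact hyperk\"ahler manifold of positive dimension has $b_2 \geq 3$, whereas $b_2(N_p)=1$. So a product as in the statement would have trivial hyperk\"ahler factor, and Proposition \ref{inhom} excludes this.
\end{proof}

\subsection*{A Massey product} Now let $T = \UU(1)^2$ with basis of characters $u,v$.

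\begin{proof}[Proof of Theorem \ref{topthm}(2)]
Take $r=4$ and let the pairs $(\lambda_j,\mu_j)$ be
$$
(u,0), \quad (v,0), \quad (0,u+v), \quad (0,u-v).
$$
Proposition \ref{torusprop} applies with $(\kappa_j) = (2,2,1,1)$. So $N \times \UU(1)^2$ is generalized hyperk\"ahler of dimension 32.

The manifold $N$ has a Sullivan model with closed generators $u,v$ in degree 2, four generators in degree 3, and four generators in degree 5. Their differentials are given by \eqref{transgress}. The four quadrics span all quadratic forms in $u,v$. So we can choose generators $x_0,\ldots,x_3$ in degree 3 with
$$
dx_0 = 0, \quad dx_1 = u^2, \quad dx_2 = uv, \quad dx_3 = v^2.
$$
The Massey product $\langle u,u,v \rangle$ is represented by $x_1 v - u x_2$. Since $H^3(N,\Q) = \Q x_0$, its indeterminacy is spanned by $ux_0$ and $vx_0$. All elements of degree 4 are polynomials in $u,v$, so the model has no non-zero exact elements of degree 5. Hence the Massey product is non-trivial. The universal cover of $N \times \UU(1)^2$ is homotopy equivalent to $N$. The product also stays non-trivial on $N \times \UU(1)^2$, which retracts onto $N$.
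\end{proof}

\subsection{Simply connected examples} \label{sec:simply}

The torus factor in Proposition \ref{torusprop} can be avoided by taking $S$ semisimple.

\begin{proof}[Proof of Theorem \ref{topthm}(3)]
Let $G := \SU(n_1) \times \SU(n_2)$, with the metric $-\tr(xy)$ on both factors. Let $S := \SU(m)$ act through its standard embeddings by
$$
s \cdot (\gamma_1,\gamma_2) := (s\gamma_1, \gamma_2 s^{-1}).
$$
The action is free, and $\gamma_1 \mapsto \gamma_1^{-1}$ identifies $M = G \bq S$ with the manifold in the statement. We have $\fs_+ = \su(m) \oplus 0$ and $\fs_- = 0 \oplus \su(m)$. Condition (b) is clear. Since $n_1,n_2,m$ are odd, (c) follows from (J2). By Theorem \ref{mainthm}, $M$ is generalized hyperk\"ahler and $\nabla^\pm$ have holonomy $\SU(m)$.

The homotopy sequence of $S \rightarrow G \rightarrow M$ shows that $M$ is 2-connected. The map $S \rightarrow G$ is injective on rational homotopy groups, and $n_1,n_2 \geq m+2$. So $\pi_3(M)$ has rank one and $\pi_{2m+3}(M)$ has rank two.

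Suppose $M$ is homotopy equivalent to the product of a compact hyperk\"ahler manifold and a compact Lie group. The first factor is a point, because $b_2(M)=0$. The second is simple, because it is simply connected and $\pi_3(M)$ has rank one. Among compact simple groups, a homotopy group of rank two occurs only for type $D_{2k}$ in degree $4k-1$. However, $2m+3 \equiv 1 \bmod 4$. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{BFGV}
\bibitem[Bis]{Bis} J.-M.~Bismut, \textit{A local index theorem for non-K\"ahler manifolds}, Math.~Ann.~284 (1989) 681--699.
\bibitem[Boy]{Boy} C.~P.~Boyer, \textit{A note on hyperhermitian four-manifolds}, Proc.~Amer.~Math.~Soc.~102 (1988) 157--164.
\bibitem[BFG]{BFG} B.~Brienza, A.~Fino, and G.~Grantcharov, \textit{A mapping tori construction of strong HKT and generalized hyperk\"ahler manifolds}, in: Real and Complex Geometry in Honour of Paul Gauduchon, Springer (2025).
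\bibitem[BFGV]{BFGV} B.~Brienza, A.~Fino, G.~Grantcharov, and M.~Verbitsky, \textit{On the structure of compact strong HKT manifolds}, arXiv:2505.06058.
\bibitem[BS]{BS} B.~Brienza and J.~Streets, \textit{Hermitian curvature flow and HKT geometry}, arXiv:2608.14358.
\bibitem[BCG]{BCG} H.~Bursztyn, G.~R.~Cavalcanti, and M.~Gualtieri, \textit{Generalized K\"ahler and hyper-K\"ahler quotients}, in: Poisson geometry in mathematics and physics, Contemp.~Math.~450 (2008) 61--77.
\bibitem[CG]{CG} J.~Cheeger and D.~Gromoll, \textit{The splitting theorem for manifolds of nonnegative Ricci curvature}, J.~Diff.~Geom.~6 (1971) 119--128.
\bibitem[Cus]{Cus} A.~Cusenza, \textit{T-duality and the canonical symmetries of string backgrounds}, arXiv:2612.04214.
\bibitem[Esc1]{Esc1} J.-H.~Eschenburg, \textit{New examples of manifolds with strictly positive curvature}, Invent.~Math.~66 (1982) 469--480.
\bibitem[Esc2]{Esc2} J.-H.~Eschenburg, \textit{Cohomology of biquotients}, Manuscripta Math.~75 (1992) 151--166.
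\bibitem[GHR]{GHR} S.~J.~Gates, C.~M.~Hull, and M.~Ro\v{c}ek, \textit{Twisted multiplets and new supersymmetric non-linear $\sigma$-models}, Nucl.~Phys.~B 248 (1984) 157--186.
\bibitem[GI]{GI} P.~Gauduchon and S.~Ivanov, \textit{Einstein-Hermitian surfaces and Hermitian Einstein-Weyl structures in dimension 4}, Math.~Z.~226 (1997) 317--326.
\bibitem[GK]{GK} A.~Giveon and E.~Kiritsis, \textit{Axial-vector duality as a gauge symmetry and topology change in string theory}, Nucl.~Phys.~B 411 (1994) 487--508.
\bibitem[GMM]{GMM} E.~Guadagnini, M.~Martellini, and M.~Mintchev, \textit{Scale-invariant sigma models on homogeneous spaces}, Phys.~Lett.~B 194 (1987) 69.
\bibitem[Has]{Has} S.~F.~Hassan, \textit{$O(d,d;\R)$ deformations of complex structures and extended worldsheet supersymmetry}, Nucl.~Phys.~B 454 (1995) 86--102.
\bibitem[Joy]{Joy} D.~Joyce, \textit{Compact hypercomplex and quaternionic manifolds}, J.~Diff.~Geom.~35 (1992) 743--761.
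\bibitem[LW]{LW} J.~Lauret and C.~Will, \textit{Bismut Ricci flat generalized metrics on compact homogeneous spaces}, Trans.~Amer.~Math.~Soc.~376 (2023) 7495--7519.
\bibitem[MV]{MV} R.~Moraru and M.~Verbitsky, \textit{Stable bundles on hypercomplex surfaces}, Cent.~Eur.~J.~Math.~8 (2010) 327--337.
\bibitem[PR]{PR} F.~Podest\`a and A.~Raffero, \textit{Infinite families of homogeneous Bismut Ricci flat manifolds}, Commun.~Contemp.~Math.~26 (2024).
\bibitem[QS]{QS} T.~Quella and V.~Schomerus, \textit{Asymmetric cosets}, JHEP 02 (2003) 030.
\bibitem[ST]{ST} A.~Sevrin and G.~Theodoridis, \textit{$N=4$ superconformal coset theories}, Nucl.~Phys.~B 332 (1990) 380--390.
\bibitem[SSTV]{SSTV} Ph.~Spindel, A.~Sevrin, W.~Troost, and A.~Van Proeyen, \textit{Extended supersymmetric $\sigma$-models on group manifolds I: the complex structures}, Nucl.~Phys.~B 308 (1988) 662--698.
\bibitem[VP]{VP} A.~Van Proeyen, \textit{Realisations of $N=4$ superconformal algebras on Wolf spaces}, Class.~Quantum Grav.~6 (1989) 1501.
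\bibitem[Wit]{Wit} E.~Witten, \textit{Instantons and the large $\mathcal{N}=4$ algebra}, arXiv:2407.20964.
\end{thebibliography}
\end{document}
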